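\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Failure of weak mixing in genus two]{Failure of weak mixing on compact invariant sets in genus two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be a permutation in the Rauzy class of $(4321)$. We show that the
interval exchange transformations with permutation $\pi$ which are uniquely
ergodic but not weakly mixing form a set of Hausdorff codimension at most $1/6$.
Thus the codimension $1/2$ found by Chaika and Masur for other permutations is
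not universal, which answers a question of theirs. Moreover, for almost every
translation surface in $\cH(2)$ or $\cH(1,1)$, the directions which are not weakly
mixing have dimension at least $5/6$ or $3/4$, respectively.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{interval exchange transformation} $T_{\pi,\lambda}$ is given by an
irreducible permutation $\pi$ of $d$ letters and a point $\lambda$ of the open
simplex $\Delta=\{\lambda\in\R_+^d\mid \sum\lambda_i=1\}$. It cuts $[0,1)$ into
intervals of lengths $\lambda_i$ and rearranges them according to $\pi$. It is
\emph{weakly mixing} if all its measurable eigenfunctions are constant. Such maps
are the return maps of straight line flows on translation surfaces. The surfaces
of genus two make up the strata $\cH(2)$ and $\cH(1,1)$, which correspond to the
Rauzy classes $\cR_4$ of $(4321)$ and $\cR_5$ of $(54321)$.

Veech \cite{V84} proved weak mixing for almost every $\lambda$ when $\pi$ is of
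\emph{type W}, which means that $(1,\dots,1)$ is not in the image $H(\pi)$ of the
intersection matrix of $\pi$. Avila and Forni \cite{AF07} extended this to all
permutations which are not rotations. In genus at least two the exceptional set
has positive Hausdorff codimension, by Avila and Leguil \cite{AL18}.

In the other direction, Athreya and Chaika \cite{AC15} for $d=4$, and Chaika and
Masur \cite{CM20} for $d\geq5$, showed that unique ergodicity fails on a set of
codimension $1/2$ in the Rauzy class of $(d\,\dots\,1)$. Consequently weak mixing
fails on a set of codimension at most $1/2$. For permutations of type W in this
class, \cite{BN04} and \cite{AAEKMU} show that the codimension equals $1/2$.
Chaika and Masur ask for the dimension of the exceptional set in general, and
whether the value $1/2$ is the same in all strata \cite[Section 1]{CM20}.

We answer the second question in the negative. Put $\chi=1/3$ for $d=4$ and
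$\chi=1/2$ for $d=5$. Say that $T_{\pi,\lambda}$ has \emph{bounded type} if its
Rauzy path is a concatenation of paths from a finite set, each of which has a
positive matrix. Such a map is minimal and uniquely ergodic \cite{V82}.

\begin{theo}\label{thm1}
Let $d\in\{4,5\}$ and suppose that $\pi\in\cR_d$ is not of type W. The set of
$\lambda\in\Delta$ for which $T_{\pi,\lambda}$ has bounded type and has an
eigenvalue $e^{2\pi i\theta}$ with $\theta$ irrational has Hausdorff dimension at
least $d-1-\chi/2$.
\end{theo}

No permutation in $\cR_4$ is of type W, so for four intervals the lower bound
improves from $5/2$ to $17/6$. For five intervals it improves from $7/2$ to
$15/4$, for example if $\pi=(51432)$. Hence within $\cR_4\cup\cR_5$ the
codimension equals $1/2$ precisely for the permutations of type W.

For flows there is no combinatorial restriction.

\begin{theo}\label{thm2}
For almost every surface in $\cH(2)$ or in $\cH(1,1)$, the set of directions in
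which the flow is uniquely ergodic but not weakly mixing has Hausdorff dimension
at least $5/6$ or $3/4$, respectively.
\end{theo}

The best bound for typical surfaces which we know of is $1/2$. It comes from the
non-ergodic directions \cite{AC15,CM20}, and by Masur's theorem \cite{M92} these
cannot give more. Avila and Delecroix \cite{AD16} used Salem elements to obtain
positive dimension for certain Veech surfaces. We do not determine the exact
dimensions in Theorems \ref{thm1} and \ref{thm2}, and we make no claim in higher
genus.

Our starting point is an idea of Hamenst\"adt \cite[Section 5]{H10}. She uses the
Lebesgue measure to count orbit segments of the Teichm\"uller flow which return to
a fixed neighborhood, and concatenates them to a free semigroup with disjoint
nested shadows. This yields a compact invariant set whose entropy is read off from
the count. We apply this scheme to an exponentially rare family of segments, those
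along which the second singular value of the monodromy is bounded. Rauzy induction
takes the place of her closing lemma. Between two segments we insert a loop of
bounded length which contracts a prescribed cohomology class. Short corrections of
this kind are familiar from the construction of zero Lyapunov exponents
\cite{BBD16}. In the dimension estimate we average over the most contracted
direction, a device known from self-affine sets \cite{FK18}.

Section 2 collects what we need about Rauzy induction. The orbit segments are
counted in Section 3, and Section 4 contains the corrections and the construction
of eigenfunctions. Theorem \ref{thm1} is proved in Section 5, and Theorem
\ref{thm2} in Section 6.

\section{The Hodge bundle and Rauzy induction}

Fix $d\in\{4,5\}$. Let $\cH$ be the space of area one surfaces in the
corresponding stratum and let $\mu$ be its Masur--Veech probability measure. The
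group ${\rm SL}(2,\R)$ acts on $\cH$, and $\mu$ is invariant and ergodic. Write
\[\Phi^t=\begin{pmatrix}e^t&0\\0&e^{-t}\end{pmatrix},\qquad
u_s=\begin{pmatrix}1&s\\0&1\end{pmatrix}.\]

The first real cohomology of $q\in\cH$ is the Hodge orthogonal sum of two planes.
One is spanned by the real and imaginary parts of the abelian differential, and
$\Phi^t$ acts on it with singular values $e^{\pm t}$. Denote the other by $H_0(q)$.
An element $g\in{\rm SL}(2,\R)$ induces a map $A(g,q):H_0(q)\to H_0(gq)$ which
preserves the area form of the Hodge norm. It is an isometry if $g$ is a rotation.
Forni \cite{F02} showed that $\|A(\Phi^t,q)\|\leq e^{|t|}$, and by Bainbridge
\cite{B07},
\begin{equation}\label{lyap}
\lim_{t\to\infty}\tfrac1t\log\|A(\Phi^t,q)\|=\chi\quad\text{for almost every }q.
\end{equation}

The Rauzy diagram of $\cR_d$ is a finite, strongly connected directed graph. A
path $\gamma$ from $\pi$ to $\pi'$ has a matrix $B_\gamma$, with
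$B_{\gamma\gamma'}=B_\gamma B_{\gamma'}$. The matrix of an arrow is the identity
with one additional entry $1$. If $\lambda\in B_\gamma\R^d_+$ then the induction
follows $\gamma$, and the induced map has length vector $B_\gamma^{-1}\lambda$. We
view $v\in\R^d$ as a function which is constant on each exchanged interval. Its
sums along the return orbits of the induced map are the entries of $B_\gamma^Tv$.

Let $\Omega_\pi$ be the intersection matrix. The space $H(\pi)=\Omega_\pi\R^d$ is
rational and four-dimensional, with the symplectic form
$\omega(\Omega_\pi x,\Omega_\pi y)=x^T\Omega_\pi y$. Let $\Theta_\pi$ be the open
convex cone of all $\tau\in\R^d$ whose first $d-1$ partial sums are positive in the
order before the exchange and negative in the order after it. For
$\tau\in\Theta_\pi$ the vector $h(\tau)=-\Omega_\pi\tau$ is positive. The
\emph{data} $(\pi,\lambda,\tau)$, where $\lambda\in\R_+^d$, define a translation
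surface $q(\pi,\lambda,\tau)$ with periods $(\lambda_i,\tau_i)$ and area
$\langle\lambda,h(\tau)\rangle$. Its vertical flow is the special flow over
$T_{\pi,\lambda}$ with roof $h(\tau)$. Call the data \emph{reduced} if
$\sum\lambda_i\geq1$ and one step of the induction makes this sum smaller than one.

The following facts can be found in \cite{V82,AGY06,Y10}.
\begin{enumerate}
\item[(R1)] We have $\Omega_{\pi'}=B_\gamma^T\Omega_\pi B_\gamma$. In particular,
$B_\gamma^T$ maps $H(\pi)$ symplectically onto $H(\pi')$.
\item[(R2)] We have $B_\gamma^{-1}\Theta_\pi\subset\Theta_{\pi'}$. Let
$\gamma,\gamma'$ be loops at $\pi$. If neither is an initial segment of the other
then $B_\gamma\R^d_+\cap B_{\gamma'}\R^d_+=\emptyset$. If neither is a terminal
segment of the other then
$B_\gamma^{-1}\Theta_\pi\cap B_{\gamma'}^{-1}\Theta_\pi=\emptyset$.
\item[(R3)] There is a loop $\gamma_*$ at $\pi$ with positive matrix such that the
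closed cone $\Theta_0=B_{\gamma_*}^{-1}\overline{\Theta}_\pi$ lies in
$\Theta_\pi\cup\{0\}$.
\item[(R4)] The pairs $(\lambda,\tau)$ are period coordinates, and $H(\pi)$ is
identified with the first cohomology of the surface. If
$\lambda\in B_\gamma\R^d_+$ then $(\pi',B_\gamma^{-1}\lambda,B_\gamma^{-1}\tau)$
defines the same surface, and $B_\gamma^T$ is the change of coordinates on
cohomology. For some finite $N$, almost every surface is defined by exactly $N$
reduced data.
\item[(R5)] Let $\phi$ be an affine pseudo-Anosov map of a surface in $\cH$. There
is a loop $\gamma$ at some vertex $\pi$, with positive matrix, such that
$B_\gamma^T|H(\pi)$ is conjugate to the action of a nontrivial power of $\phi$ on
cohomology.
\end{enumerate}

The corrections will be built from two special loops.

\begin{lemma}\label{loops}
The Rauzy diagram contains loops $\gamma_1,\gamma_2$ with positive matrices and
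with the following action on cohomology. The map $B^T_{\gamma_1}$ has a pair of
eigenvalues on the unit circle which are not roots of unity. The map
$B^T_{\gamma_2}$ has two eigenvalues of modulus less than one.
\end{lemma}
\begin{proof}
Let $t_1,\dots,t_d$ be the Dehn twists about a chain of $d$ curves on a surface of
genus two. Put $\phi_1=t_1t_3^2$ if $d=4$ and $\phi_1=t_1t_3^2t_5^2$ if $d=5$, and
put $\phi_2=t_2t_4$. The chain can be oriented so that the odd curves cross the
even ones positively. Its complement is one $12$-gon or two octagons. Thurston's
construction \cite{T88} therefore gives a surface in $\cH$ on which $\phi_1,\phi_2$
are affine. The derivative of $\phi_1\phi_2^{\pm1}$ has trace $2\mp a$, where $a$ is
the largest eigenvalue of
\[\begin{pmatrix}3&2\\2&2\end{pmatrix}\ (d=4),\qquad
\begin{pmatrix}3&2\\2&4\end{pmatrix}\ (d=5).\]
Thus $a=(5+\sqrt{17})/2$ or $a=(7+\sqrt{17})/2$. In both cases $a>4$, and the Galois
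conjugate $a'$ lies in $(0,4)$.

Both maps $\phi_1\phi_2^{\pm1}$ are pseudo-Anosov. Their characteristic polynomials
on cohomology are integral, so they equal
\[(x^2-(2\mp a)x+1)(x^2-(2\mp a')x+1).\]
For the upper sign, the roots of the second factor lie on the unit circle. They are
conjugate to roots of the first factor, so they are not roots of unity. For the
lower sign no root has modulus one. Now apply (R5).
\end{proof}

From now on we fix $\pi\in\cR_d$ and write $H=H(\pi)$. The norm on $\R^d$ is the
euclidean norm. Recall that $\|\wedge^2B\|$ is the product of the two largest
singular values of $B$.

\section{Orbit segments with bounded cocycle}

This section provides the generators of our semigroup.

\begin{proposition}\label{family}
There is a number $C_0>1$ with the following property. For every $\epsilon>0$ there
are arbitrarily large numbers $R$ and sets $\cA$ of loops at $\pi$ such that:
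\begin{enumerate}
\item $|\cA|\geq R^{d-\chi-\epsilon}$.
\item Every $\alpha\in\cA$ begins and ends with $\gamma_*$, and it is neither an
initial nor a terminal segment of another element of $\cA$.
\item The entries of $B_\alpha$ lie in $[R/C_0,C_0R]$, and
$\|\wedge^2(B_\alpha^T|H)\|\leq C_0R$.
\end{enumerate}
\end{proposition}

The main step is a pigeonhole argument on expanding horocycles.

\begin{lemma}\label{pigeon}
Let $K\subset\cH$ have positive measure and put
\[P(L)=\mu\{q\in K\mid u_Lq\in K,\ \|A(u_L,q)\|\leq2\}.\]
For every $\epsilon>0$ there are arbitrarily large $L$ with
$P(L)\geq L^{-\chi-\epsilon}$.
\end{lemma}
\begin{proof}
We may assume that $\epsilon<1/2$. Let $E_t$ be the set of all $q$ with
$\Phi^tq\in K$ and $\|A(\Phi^t,q)\|\leq e^{(\chi+\epsilon/2)t}$. By (\ref{lyap}),
$\mu(E_t)\geq\mu(K)/2$ for all large $t$. Put
$J(q)=\{s\in[0,1]\mid u_sq\in E_t\}$. Its Lebesgue measure satisfies
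$\int|J(q)|\,d\mu\geq\mu(K)/2$.

The euclidean norms on $H_0(q)$ with the given area form make up a hyperbolic
plane of curvature $-1$. The distance between two norms is twice the logarithm of
their maximal ratio. For $s\in J(q)$, pull back the Hodge norm by
$A(\Phi^tu_s,q)$. The resulting point lies within distance $(2\chi+\epsilon)t+O(1)$
of the Hodge norm of $q$. This ball can be partitioned into
$N_t=O(e^{(2\chi+\epsilon)t})$ sets of diameter at most one. By the Cauchy--Schwarz
inequality, the pairs $(s,s')\in J(q)^2$ whose points lie in the same set have
measure at least $|J(q)|^2/N_t$.

For such a pair put $y=\Phi^tu_sq$ and $L=e^{2t}(s'-s)$. Then
$u_Ly=\Phi^tu_{s'}q$. Hence $y$ and $u_Ly$ lie in $K$, and
$\|A(u_L,y)\|\leq e^{1/2}$. Integrate over $q$. Since $\mu$ is invariant and $P$ is
even, we obtain
\[2e^{-2t}\int_0^{e^{2t}}P(L)\,dL\geq\int_0^1\!\!\int_0^1P(e^{2t}(s'-s))\,ds\,ds'
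\geq\frac{\mu(K)^2}{4N_t}.\]
Thus $\int_0^LP$ is at least a constant multiple of $L^{1-\chi-\epsilon/2}$ for all
large $L$. This is impossible if $P(L)<L^{-\chi-\epsilon}$ for all large $L$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{family}]
For $L>0$ we can write $u_L=\kappa_1\Phi^{\log R}\kappa_2$, where $R-R^{-1}=L$ and
$\kappa_1,\kappa_2$ are rotations. As $L\to\infty$, the rotation $\kappa_1$ tends to
the identity and $\kappa_2$ tends to a quarter turn $\kappa$.

Choose $q_0$ so that each of $q_0,\kappa q_0$ is defined by $N$ reduced data, all in
the interior of the set of reduced data. By (R4) there are an open set
$U\supset\{q_0,\kappa q_0\}$ and a compact set $Z$ of data which contains all
reduced data of almost every surface in $U$. Let $K$ be a compact neighborhood of
$q_0$ with $K\cup\kappa K\subset U$. The constants below depend only on these
choices and on $\pi,\gamma_*$.

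By Lemma \ref{pigeon} there are arbitrarily large $R$ for which the set
\[W=\{q\in U\mid\Phi^{\log R}q\in U,\ \|A(\Phi^{\log R},q)\|\leq2\}\]
has measure at least $R^{-\chi-\epsilon/2}$. For almost every $q\in W$ choose reduced
data $(\pi_1,\lambda,\tau)\in Z$. Apply the induction to $(\pi_1,R\lambda,\tau/R)$
until the data are reduced. We obtain a path $\gamma$ and data
$(\pi_2,\lambda',\tau')\in Z$ with $R\lambda=B_\gamma\lambda'$.

The entries of $\lambda$ and $\lambda'$ are bounded above and below, so
$\|B_\gamma\|$ is comparable to $R$. On $Z$ the Hodge norm is comparable to the
euclidean norm. Hence (R4) and the definition of $W$ give
$\|\wedge^2(B_\gamma^T|H(\pi_1))\|=O(R)$. For a given $\gamma$, the vector $\lambda$
lies in the image of a fixed bounded set under $R^{-1}B_\gamma$. As
$\det B_\gamma=1$, each $\gamma$ accounts for a subset of $W$ of measure
$O(R^{-d})$. So the number of paths which occur is at least a constant multiple of
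$R^{d-\chi-\epsilon/2}$. We may assume that they all have the same endpoints.

Fix paths $\zeta$ from $\pi$ to $\pi_1$ and $\zeta'$ from $\pi_2$ to $\pi$, and replace
$\gamma$ by $\alpha=\gamma_*\zeta\gamma\zeta'\gamma_*$. These loops satisfy (3) because
$B_{\gamma_*}$ is positive. If two of them are related by $\alpha'=\alpha\beta$ or
$\alpha'=\beta\alpha$, then $\|B_\beta\|$ is bounded by (3). Every arrow increases the
sum of the entries, so this leaves boundedly many possibilities for $\beta$. Each of
our loops is thus related in this way to boundedly many others. Therefore a subset
containing a definite proportion of them satisfies (2), and (1) holds for large $R$.
\end{proof}

\section{Corrections and eigenfunctions}

In this section we concatenate the loops from Proposition \ref{family} in such a way
that an eigenfunction appears. For $h,n\in\R^d$ with $h\neq0$, let
\[\delta(h,n)=\|h\wedge n\|/\|h\|\]
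be the distance from $n$ to the line $\R h$.

\begin{lemma}\label{correct}
For every $M>1$ there are a number $\eta>0$ and a finite set $\cS$ of loops at $\pi$
with the following property. Let $h,n\in H$, where $h\neq0$ is nonnegative and
$|\omega(h,n)|\leq\eta\|h\wedge n\|$. Then there is some $\beta\in\cS$ with
\[\delta(B_\beta^Th,B_\beta^Tn)\leq\delta(h,n)/M.\]
\end{lemma}
\begin{proof}
We may assume that $h,n$ are orthonormal. By compactness, it suffices to find for
each such pair with $\omega(h,n)=0$ a loop $\beta$ with
$\delta(B_\beta^Th,B_\beta^Tn)<1/M$.

Let $\gamma_1,\gamma_2$ be as in Lemma \ref{loops}, based at $\pi_1,\pi_2$, and let
$E,F$ be the maps they induce on $H(\pi_1),H(\pi_2)$. Choose paths
$\zeta_0,\zeta_1,\zeta_2$ from $\pi$ to $\pi_1$, from $\pi_1$ to $\pi_2$, and from
$\pi_2$ to $\pi$. There is an $E$-invariant decomposition
\[H(\pi_1)=\R h_+\oplus\R h_-\oplus V.\]
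Here $h_+$ is the positive unit Perron eigenvector, $h_-$ is contracted, and $V$ is
$\omega$-orthogonal to $h_\pm$. On $V$ the map $E$ is conjugate to an irrational
rotation.

Put $h_1=B_{\zeta_0}^Th$ and $n_1=B_{\zeta_0}^Tn$. By the Perron--Frobenius theorem,
the $h_+$-component of $h_1$ is positive. Subtracting a multiple of $h_1$ from $n_1$
does not affect $\delta$. So we may assume that $0\neq n_1=bh_-+v$ with $v\in V$.
Since $\omega(h_1,n_1)=0$, we have $v\neq0$. It follows that the pairs
$(E^jh_1/\|E^jh_1\|,E^jn_1)$ accumulate at $(h_+,v')$ for every $v'$ on an ellipse
about the origin of $V$.

The hyperplane $\R h_+\oplus V$ contains a vector $w\neq0$ which $B_{\zeta_1}^T$ maps
into the contracting plane of $F$. It is not a multiple of $h_+$, because positive
vectors are not contracted. After scaling we have $w=b'h_++v'$ with $v'$ on the
ellipse. For $G_l=B_{\zeta_2}^TF^lB_{\zeta_1}^T$ we get
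\[\delta(G_lh_+,G_lv')\leq\|G_lw\|\to0\qquad(l\to\infty).\]
Choose first $l$ and then $j$. By continuity, the loop
$\beta=\zeta_0\gamma_1^j\zeta_1\gamma_2^l\zeta_2$ has the required property.
\end{proof}

Fix $\cS$ and $\eta$ for $M=16C_0^2$. They do not depend on $R$. A \emph{letter} is a
pair $(\beta,\alpha)\in\cS\times\cA$, which we identify with the loop $\beta\alpha$.
There is a number $C_1$, independent of $R$, such that the matrix $B$ of every letter
satisfies
\begin{equation}\label{letter}
\|B\|\leq C_1R,\qquad\|\wedge^2(B^T|H)\|\leq C_1R,\qquad
\|Bx\|,\|B^Tx\|\geq R\|x\|/C_1
\end{equation}
for all nonnegative $x$. Let $Q\geq2C_1^2$ be an integer. Given a small $\epsilon>0$,
we choose $R$ and $\cA$ as in Proposition \ref{family}, with $R$ so large that
\begin{equation}\label{large}
C_1,\ Q,\ |\cS|\leq R^\epsilon.
\end{equation}

A \emph{rule} assigns a loop $\beta_{k+1}\in\cS$ to every finite sequence
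$\alpha_1,\dots,\alpha_k\in\cA$, where $k\geq0$. It turns an element of
$\cA^{\mathbb N}$ into a sequence of words $p_k=\beta_1\alpha_1\cdots\beta_k\alpha_k$.
The cones $B_{p_k}\R_+^d$ shrink to a ray, which meets $\Delta$ in one point. These
points form a compact set $\cK\subset\Delta$, the \emph{limit set} of the rule. For
$\lambda\in\cK$ the map $T_{\pi,\lambda}$ has bounded type.

Fix an integer vector $n\in H$ with entries of both signs. Let $h\in H$ be positive,
and let $h^{(k)}\in H$ be positive vectors with $\|h^{(k)}-h\|=O(Q^{-k})$. Order the
set $\cS$, and define a rule as follows. If the pair
$(B_{p_k}^Th^{(k)},B_{p_k}^Tn)$ satisfies the hypothesis of Lemma \ref{correct}, let
$\beta_{k+1}$ be the first loop which satisfies its conclusion. Otherwise let
$\beta_{k+1}$ be the first element of $\cS$. We call this the rule \emph{adapted to}
$(h^{(k)})$. The approximations $h^{(k)}$ are needed only in Section 6.

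\begin{proposition}\label{eigen}
For every $\lambda$ in the limit set of this rule there are a number $\theta\neq0$ and
a measurable function $f$ with $|f|=1$ such that
\[f\circ T_{\pi,\lambda}=e^{2\pi i\theta h}f\quad\text{almost everywhere}.\]
If $h$ is an integer vector then $\theta$ is irrational.
\end{proposition}
\begin{proof}
Write $\delta_k(h')=\delta(B_{p_k}^Th',B_{p_k}^Tn)$. We first show that
\begin{equation}\label{step}
\delta_{k+1}(h^{(k)})\leq\delta_k(h^{(k)})/16+O(2^{-k}).
\end{equation}
By Proposition \ref{family}(3), a loop in $\cA$ multiplies $\delta$ by at most
$C_0^2$. So (\ref{step}) holds whenever Lemma \ref{correct} applies. If it does not
apply, then invariance of $\omega$ and (\ref{letter}) give
\[\delta_k(h^{(k)})\leq\frac{|\omega(h^{(k)},n)|}{\eta\|B_{p_k}^Th^{(k)}\|}
=O(2^{-k}).\]
A letter multiplies $\delta$ by at most $C_1^2$, so (\ref{step}) holds in this case
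too.

For large $k$ the entries of $h$ and $h^{(k)}$ agree up to a factor two. For
$j\in\{k,k+1\}$ we then infer from (\ref{letter}) that
\[\delta_j(h)\leq2\delta_j(h^{(k)})+O(C_1^{2j}Q^{-k})
\leq2\delta_j(h^{(k)})+O(2^{-k}).\]
The same holds with $h$ and $h^{(k)}$ exchanged. Together with (\ref{step}) this gives
$\delta_{k+1}(h)\leq\delta_k(h)/4+O(2^{-k})$, and hence $\delta_k(h)=O(2^{-k})$.

Put $\theta=\langle\lambda,n\rangle/\langle\lambda,h\rangle$, $v=\theta h-n$ and
$v_k=B_{p_k}^Tv$. The vector $v_k$ has distance $\delta_k(h)$ from the line spanned by
the positive vector $B_{p_k}^Th$. It is also orthogonal to $B_{p_k}^{-1}\lambda$. The
entries of the latter vector are positive and have bounded ratios, since the next
letter has a positive matrix. Therefore $\|v_k\|=O(2^{-k})$.

Write $T=T_{\pi,\lambda}$, and let $I_k$ be the interval of the induction which
corresponds to $p_k$. For $x\in[0,1)$ let $l\geq0$ be minimal with $T^{-l}x\in I_k$,
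and put $S_k(x)=\sum_{i=1}^lv(T^{-i}x)$. The difference $S_{k+1}(x)-S_k(x)$ is a sum
of boundedly many entries of $v_k$. So $S_k$ converges uniformly to a function $S$. We
have $S_k(Tx)=S_k(x)+v(x)$ unless $Tx\in I_k$. Hence $S\circ T=S+v$ almost everywhere,
and $f=e^{2\pi iS}$ is as required. This step is the usual converse to Veech's
criterion; compare \cite{BDM05}.

Finally, $v\neq0$ because $n$ has entries of both signs. As $v_k\to0$, no nonzero
multiple of $v$ is an integer vector. This excludes $\theta=0$, and it excludes
rational $\theta$ if $h$ is integral.
\end{proof}

\section{Lower bounds for the Hausdorff dimension}

We now estimate the size of the limit set of an arbitrary rule. Let $\nu$ be the image
on this set of the uniform Bernoulli measure on $\cA^{\mathbb N}$. We view $\Delta$ as
a subset of projective space, with the distance
$\dist(x,y)=\|x\wedge y\|/\|x\|\|y\|$.

In the rest of the paper $\epsilon$ is small, and the constant in $O(\epsilon)$ depends
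only on $d$. We write $X\preceq Y$ if $X\leq CR^{O(\epsilon)k}Y$. Here $C$ may depend
on $R$, but not on the number $k$ of letters or on the rule.

\begin{proposition}\label{energy}
There is a constant $C$, independent of the rule, such that for all $r\in(0,1)$
\[(\nu\times\nu)\{(x,y)\mid\dist(x,y)\leq r\}\leq Cr^{d-1-\chi/2-O(\epsilon)}.\]
\end{proposition}

The proof needs three lemmas. Fix a unit vector $\tau_0\in\Theta_0$.

\begin{lemma}\label{matrices}
Let $p$ be any word in $k$ letters and let $B=B_p$.
\begin{enumerate}
\item $\|B^{\pm1}\|\preceq R^k$ and $\|\wedge^2B^{\pm1}\|\preceq R^k$.
\item $\|Bx\|\succeq R^k\|x\|$ for nonnegative $x$, and
$\|B^{-1}\tau\|\succeq R^k\|\tau\|$ for $\tau\in\Theta_0$.
\item Let $x,y$ be nonnegative unit vectors and let
$z=B^{-1}\tau_0/\|B^{-1}\tau_0\|$. Then
\[\dist(x,y)\preceq R^{2k}\dist(Bx,By),\qquad
\|x\wedge y\wedge z\|\preceq R^k\dist(Bx,By).\]
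\end{enumerate}
\end{lemma}
\begin{proof}
The bounds for $\|B\|$ and $\|Bx\|$ follow from (\ref{letter}) and (\ref{large}). So
does the bound for $\wedge^2B$ if $d=4$. If $d=5$, the transposed matrix of a letter
acts trivially on $\R^5/H$. It therefore acts on $\wedge^2\R^5$ by a block triangular
matrix whose diagonal blocks are the actions on $\wedge^2H$ and on $H$. These have norm
at most $C_1R$. A product of $k$ such matrices has norm at most $Ck(C_1R)^k$, and the
bound follows again.

Let $\sigma_1\geq\dots\geq\sigma_d$ be the singular values of $B$. We have shown that
$\sigma_1\preceq R^k$ and $\sigma_2\preceq1$. Since $\det B=1$, we have
$\|B^{-1}\|=\sigma_1\cdots\sigma_{d-1}$ and
$\|\wedge^2B^{-1}\|=\sigma_1\cdots\sigma_{d-2}$. This proves (1).

By (R1) we have $\langle x,h(B^{-1}\tau)\rangle=\langle Bx,h(\tau)\rangle$. For
$\tau\in\Theta_0$, all entries of $h(\tau)$ are comparable to $\|\tau\|$ by (R3). Taking
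$x$ positive gives the second estimate in (2).

For (3), write $By=aBx+w$ with $w\perp Bx$. Then
$\|w\|=\|By\|\dist(Bx,By)\preceq R^k\dist(Bx,By)$. Since $x\wedge y=x\wedge B^{-1}w$,
we get $\|x\wedge y\|\preceq R^k\|w\|$ and
\[\|x\wedge y\wedge z\|\leq
\frac{\|B^{-1}w\wedge B^{-1}\tau_0\|}{\|B^{-1}\tau_0\|}\preceq\|w\|.\qedhere\]
\end{proof}

Let $F^+_p$ and $F^-_p$ be the projectivizations of $B_p\overline{\R}{}^d_+$ and of
$B_p^{-1}\Theta_0$. By Lemma \ref{matrices}(1) and (2), both have diameter
$\preceq R^{-k}$. The Jacobian of the projective action of $B^{\pm1}$ is at least
$\|B^{\pm1}\|^{-d}$, so both have volume $\succeq R^{-dk}$.

The sets $F_p^+$ decrease when letters are appended to $p$, and the sets $F_p^-$
decrease when letters are prefixed. Choose letters independently and uniformly from
$\cS\times\cA$, without regard to any rule. Sequences which are infinite to the right
then define a probability measure $\nu_+$ on projective space, and sequences which are
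infinite to the left define a probability measure $\nu_-$.

\begin{lemma}\label{frostman}
A ball of radius $r<1$ has mass at most $Cr^{d-1-\chi-O(\epsilon)}$ for both $\nu_+$ and
$\nu_-$.
\end{lemma}
\begin{proof}
Let $R^{-k-1}<r\leq R^{-k}$, and condition on the $\cS$-components of all letters. By
(R2) and Proposition \ref{family}(2), the resulting $|\cA|^k$ sets $F_p^+$ have disjoint
interiors. Those which meet the ball lie in a ball of radius $\preceq R^{-k}$. Comparing
volumes, their number is $\preceq R^{-(d-1)k}R^{dk}=R^k$. Each word has conditional
probability $|\cA|^{-k}\preceq R^{-(d-\chi)k}$. This gives the estimate for the
conditional measures, and hence for $\nu_+$. The same argument applies to the sets
$F_p^-$.
\end{proof}

The third lemma is a variant of known estimates for radial projections; compare
\cite{O19}. Denote by $\ell(x,z)$ the line through $x$ and $z$. We use the standard
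formula $I_s(\xi)=C\int|\hat\xi(w)|^2|w|^{s-m}dw$ for the $s$-energy of a measure $\xi$
on $\R^m$, where $0<s<m$ \cite{M15}.

\begin{lemma}\label{triples}
Let $m\geq2$, $1/2<c<1$ and $b<c$. Let $\xi_1,\xi_2$ be probability measures on $\R^m$
with disjoint compact supports, which give mass $O(r^{m-b})$ to balls of radius $r$.
Then for $\rho\in(0,1)$
\[(\xi_1\times\xi_1\times\xi_2)\{(x,y,z)\mid y\text{ is within }\rho\text{ of }
\ell(x,z)\}=O(\rho^{m-2c}).\]
\end{lemma}
\begin{proof}
Equip the space of lines with the measure invariant under isometries. Let $Xf(\ell)$ be
the integral of $f$ over $\ell$. Plancherel's formula gives
\[\|Xf\|_2^2=C\int|\hat f(w)|^2|w|^{-1}dw.\]
Let $\phi\geq0$ be smooth, compactly supported, of integral one and positive on the
closed unit ball. Put $\phi_j(x)=2^{jm}\phi(2^jx)$.

Let $\xi$ be one of the two measures, and put $f_j=\xi*(\phi_j-\phi_{j-1})$ for
$j\geq1$. These functions are supported in a fixed ball and are $O(2^{jc})$. Thus
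$\|Xf_j\|_\infty=O(2^{jc})$. The $(m-c)$-energy of $\xi$ is finite, that is,
$\int|\hat\xi|^2|w|^{-c}dw<\infty$. The function $\psi=\phi_0-\phi_{-1}$ has integral
zero, so $|\hat\psi(w)|^2|w|^{c-1}$ is bounded. Therefore
$\|Xf_j\|_2^2=O(2^{j(c-1)})$, and $\|Xf_j\|_3^3=O(2^{j(2c-1)})$. Summing over $j$ yields
\begin{equation}\label{l3}
\|X(\xi*\phi_j)\|_3^3=O(2^{j(2c-1)}).
\end{equation}

Now consider a triple as in the lemma, with its points in the supports. The lines which
pass within $\rho$ of $x$ and $z$ have measure at least a constant multiple of
$\rho^{2m-2}$. As $|x-z|$ is bounded below, they all pass within $C\rho$ of $y$. We may
assume that $\rho$ is small, and we choose $j$ with $2C\rho\leq2^{-j}<4C\rho$. The
$\xi_i$-mass of the $C\rho$-neighborhood of a line $\ell$ is
$O(\rho^{m-1}X(\xi_i*\phi_j)(\ell))$. By Fubini's theorem, the measure of the set of
triples is at most a constant multiple of
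\[\rho^{-(2m-2)}\rho^{3(m-1)}\int X(\xi_1*\phi_j)^2\,X(\xi_2*\phi_j)\,d\ell.\]
H\"older's inequality and (\ref{l3}) complete the proof.
\end{proof}

Every nonzero vector of the convex cone $\Theta_0$ has two specified entries of fixed,
opposite signs. Hence there is a linear functional which is positive on the nonzero
vectors of both $\Theta_0$ and $\overline\R{}^d_+$. In the corresponding affine chart,
$\nu_+$ and $\nu_-$ have disjoint compact supports. Since $\chi\leq1/2$, Lemma
\ref{frostman} allows us to apply Lemma \ref{triples} with $m=d-1$ and
$c=1/2+O(\epsilon)$. Representing points by unit vectors, we obtain
\begin{equation}\label{collinear}
(\nu_+\times\nu_+\times\nu_-)\{\|x\wedge y\wedge z\|\leq\rho\}
\leq C\rho^{d-2-O(\epsilon)}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{energy}]
Choose two sequences in $\cA^{\mathbb N}$ independently, and let $x,y$ be their limit
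points for the given rule. Suppose that they first differ in position $j+1\leq k$. Then
the words $p_j$ and the loops $\beta_{j+1}$ agree. After removing $p_j\beta_{j+1}$, the
two points lie in fixed compact subsets of the projectivizations of two disjoint cones
$B_\alpha\R_+^d$ and $B_{\alpha'}\R_+^d$. So Lemma \ref{matrices}(3) gives
$\dist(x,y)\succeq R^{-2k}$.

Let $r_k=R^{-2k(1+C_2\epsilon)}$, where $C_2$ is sufficiently large in terms of $d$. For
large $k$, the inequality $\dist(x,y)\leq r_k$ then forces the first $k$ letters to
agree. Call this common word $p$, and let $p',p''$ be the words formed by the next $k$
letters of the two sequences. Write $x=B_px'$ and $y=B_py'$ projectively. Then
$x'\in F^+_{p'}$ and $y'\in F^+_{p''}$, and the point $z$ of Lemma \ref{matrices}(3) lies
in $F_p^-$. That lemma gives $\|x'\wedge y'\wedge z\|\preceq R^{-k}$.

The three sets have diameter $\preceq R^{-k}$, so the same estimate holds on all of
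$F_{p'}^+\times F_{p''}^+\times F_p^-$. For independent uniform letters, each triple of
words has probability $(|\cS||\cA|)^{-3k}$. By (\ref{collinear}), the number of triples
$(p,p',p'')$ which can occur is therefore
\[\preceq(|\cS||\cA|)^{3k}R^{-(d-2)k}.\]
A triple determines the first $2k$ entries of both sequences in $\cA^{\mathbb N}$, so it
occurs with probability at most $|\cA|^{-4k}$. Using (\ref{large}), we conclude that
\[(\nu\times\nu)\{\dist(x,y)\leq r_k\}\preceq|\cA|^{-k}R^{-(d-2)k}
\preceq R^{-2k(d-1-\chi/2)}.\]
The ratios $r_k/r_{k+1}$ are constant, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Since $\pi$ is not of type W, the vector $h=(1,\dots,1)$ lies in $H$. Let $\cK$ be the
limit set of the rule adapted to the constant sequence $h^{(k)}=h$. By Proposition
\ref{eigen}, every $\lambda\in\cK$ belongs to the set in the theorem. By Proposition
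\ref{energy}, the set $\cK$ carries a probability measure of finite $s$-energy for some
$s\geq d-1-\chi/2-O(\epsilon)$. Hence $\dim\cK\geq s$, and $\epsilon$ was arbitrary.
\end{proof}

\section{Directions on a typical surface}

To deduce Theorem \ref{thm2} we intersect limit sets with horocycles, as was done for
non-ergodic directions in \cite{AC15}. Here the limit set depends on the horocycle. We
will see that this dependence is too weak to affect the usual slicing argument, which we
recall first (compare \cite[Chapter 6]{M15}).

\begin{lemma}\label{slice}
Let $\xi$ be a probability measure on a compact set $\cK\subset\R^m$, let $e$ be a unit
vector and let $0<s<1$. If
\[\int|\hat\xi(w)|^2|\langle w,e\rangle|^{s-1}dw<\infty,\]
then the lines parallel to $e$ which meet $\cK$ in dimension at least $s$ form a set of
positive measure.
\end{lemma}
\begin{proof}
Convolve $\xi$ with a smooth approximate identity in $e^\perp$. The result is a family of
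measures $\xi_{j,y}$ on the lines $y+\R e$, $y\in e^\perp$. By Plancherel's formula,
$\int I_s(\xi_{j,y})\,dy$ is bounded by a constant multiple of the integral in the lemma.
The energy dominates the square of the total mass, up to a constant. So the projection of
$\xi$ to $e^\perp$ has a density in $L^2$.

For almost every $y$, the measures $\xi_{j,y}$ converge weakly to a measure $\xi_y$ on
$\cK\cap(y+\R e)$ whose mass is this density. By Fatou's lemma and lower semicontinuity
of the energy, $I_s(\xi_y)<\infty$ for almost every $y$. Since $\xi_y\neq0$ on a set of
positive measure, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $m=d-1$, and identify the affine span of $\Delta$ with
$V_0=\{\tau\mid\sum\tau_i=0\}\cong\R^m$ by a translation. The open cone $\Theta_\pi$ meets
$V_0$: take for $\tau_i$ the position of the letter $i$ after the exchange minus its
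position before. Let $D\subset\Theta_\pi$ be a closed cap in the unit sphere of $V_0$.

Partition $D$ by the $Q$-adic cubes of side $Q^{-k}$, and choose a point in each of the
$O(Q^{km})$ cells. For $e\in D$ let $e_k$ be the chosen point in its cell. Let $\cK_e$ and
$\nu_e$ be the limit set and the measure of the rule adapted to $(h(e_k))$. By Proposition
\ref{eigen}, for $\lambda\in\cK_e$ the special flow over $T_{\pi,\lambda}$ with roof $h(e)$
has a nonzero eigenvalue. Thus the vertical flow on $q(\pi,\lambda,e)$ is uniquely ergodic
and not weakly mixing.

If $e,e'$ lie in the same cell of level $k$, their rules produce the same first $k$
letters. Since the sets $F_p^+$ have diameter $\preceq R^{-k}$, we get
\[|\hat\nu_e(w)-\hat\nu_{e'}(w)|\leq C|w|R^{-k/2}.\]
Let $W_j=\{2^j\leq|w|<2^{j+1}\}$, and let $k$ be minimal with $R^{-k/2}\leq2^{-(m+2)j}$. On
$W_j$, the function $\hat\nu_e$ agrees with $\hat\nu_{e_k}$ up to an error
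$O(2^{-(m+1)j})$. By (\ref{large}), the number of cells of level $k$ is at most
$C2^{O(\epsilon)j}$. Proposition \ref{energy} bounds the
$(m-\chi/2-O(\epsilon))$-energies of the measures $\nu_e$ uniformly. Hence for every
$e\in D$
\[\int_{W_j}|\hat\nu_e|^2dw\leq C2^{j(\chi/2+O(\epsilon))}.\]

For $0<s<1$, the integral of $|\langle w,e\rangle|^{s-1}$ over the unit sphere is a constant
multiple of $|w|^{s-1}$. Estimating the contribution of each cell by an integral over the
whole sphere, we find that
\[\int_D\int_{W_j}|\hat\nu_e(w)|^2|\langle w,e\rangle|^{s-1}dw\,de
\leq C2^{j(s-1+\chi/2+O(\epsilon))}+C2^{-j}.\]
Given $s\in(0,1-\chi/2)$, this is summable over $j\geq0$ if $\epsilon$ is small enough. The
region $|w|<1$ contributes a finite amount. So Lemma \ref{slice} applies to $\nu_e$ for
almost every $e\in D$.

The compact set $\cK_e$ is a Borel function of $e$, and Hausdorff dimension is a Borel
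function of a compact set. We conclude that
\[\dim\{t\in\R\mid\lambda+te\in\cK_e\}\geq s\]
for a set of pairs $(\lambda,e)\in\Delta\times D$ of positive measure. Now
$u_tq(\pi,\lambda,e)=q(\pi,\lambda+te,e)$ whenever $\lambda+te\in\Delta$. The vertical flow
on this surface is, up to a constant change of speed, the flow on $q(\pi,\lambda,e)$ in the
direction $(-t,1)$. Thus on each of these surfaces, the directions considered in the theorem
have dimension at least $s$.

This property is invariant under ${\rm GL}^+(2,\R)$. The map
\[(\lambda,e,a,b,c)\mapsto(a\lambda,be+c\lambda)\qquad(a,b>0,\ |c|\text{ small})\]
is a local diffeomorphism into period coordinates, and it is given by the action of lower
triangular matrices. So the property holds on an invariant subset of $\cH$ of positive
measure, and by ergodicity it holds almost everywhere. Letting $s$ increase to $1-\chi/2$
along a sequence completes the proof.
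\end{proof}

\noindent{\bf Remarks:}

1. The proof of Theorem \ref{thm1} applies to every positive vector $h\in H(\pi)$, also
when $\pi$ is of type W. For each such roof, the special flow fails to be weakly mixing on a
set of length vectors of codimension at most $\chi/2$.

2. The Lyapunov exponent $\chi$ enters the construction only through Lemma \ref{pigeon}. We
do not know the optimal exponent in that lemma.

\end{document}
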